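\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\allowdisplaybreaks
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathsf L}
\newcommand{\RR}{\mathsf R}
\newcommand{\KK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\ls}{\lesssim}

\begin{document}

\title{Well-posedness and longtime behavior for the\\ modified phase-field crystal equation\\ with infinite-energy data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the modified phase-field crystal (MPFC) equation with periodic boundary conditions in dimension $n\le3$. Grasselli and Wu proved that it is well posed in the energy space $H^2\times H^{-1}$, that it has an exponential attractor, and that each solution converges to an equilibrium. We show that finite energy is not needed. For data of arbitrary size, these conclusions hold in $H^s\times H^{s-3}$ for $0<s<2$ if $n\le2$, and for $1/3<s<2$ if $n=3$, with the same attractors and the same convergence rate. The threshold $s=0$ is optimal: for $s<0$ the solution map is discontinuous, even with values in the space of distributions. For $n=3$ and $0<s\le1/3$ we prove local well-posedness for all data, and global existence and convergence for an open dense set of data. The main tool is an almost conserved energy built on the Moreau envelope of the free energy.

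\medskip\noindent
\textbf{MSC 2020:} 35Q82, 35L76, 35B40, 35B41, 74N05.
\end{abstract}

\section{Introduction}

The phase-field crystal model of Elder et al.\ \cite{EKHG} represents a crystal by an atomic density $\phi$ on a periodicity cell $Q$, with free energy
\[
E(\phi)=\int_Q\Big(\frac12|(1+\Delta)\phi|^2-\frac\epsilon2\phi^2+\frac14\phi^4\Big)dx .
\]
The conserved gradient flow of $E$ has only a diffusive time scale. Stefanovic et al.\ \cite{SHP} added inertia in order to capture the much faster elastic response. This gives the modified phase-field crystal (MPFC) equation
\begin{equation}\label{mpfc}
\beta\phi_{tt}+\phi_t=\Delta\big[(1+\Delta)^2\phi-\epsilon\phi+\phi^3\big],\qquad (\phi,\phi_t)|_{t=0}=(\phi_0,\phi_1).
\end{equation}
We take $\beta>0$, $\epsilon\in\mathbb R$ and $Q=(0,1)^n$, $n\le3$, with periodic boundary conditions. The natural scale of phase spaces is
\[
\HH^s=H^s(Q)\times H^{s-3}(Q),
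\]
and the energy space is $\HH^2$. Since the equation has no smoothing effect, a theory in $\HH^2$ does not reach rougher data.

Wang and Wise \cite{WW} constructed weak and strong solutions when $\phi_1=0$. Grasselli and Wu \cite{GW} proved well-posedness in $\HH^2$, the existence of global and exponential attractors, and the convergence of every energy solution to a single equilibrium at an algebraic rate. Later work deals with the limit $\beta\to0$ \cite{GW2}, finite element schemes \cite{GP}, memory effects \cite{CGG} and related sixth-order models \cite{CG}. As far as we know, all existing results for \eqref{mpfc} require finite energy. The closest results for rougher data concern the undamped equation on the real line, known as the sixth-order Boussinesq equation. There Wang and Esfahani \cite{WE} and Geba and Witz \cite{GeW} obtained global solutions for ranges of exponents contained in $1<s<2$.

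Finite energy is a real restriction. Thermal fluctuations, that is, typical samples of the Gaussian measure associated with the leading quadratic part of the total energy, belong to $\HH^s$ only for $s<2-n/2$.

Our aim is to remove this restriction. Set
\[
s_1=s_2=0,\qquad s_3=\tfrac13 .
\]
We prove the following.
\begin{itemize}
\item For $s_n<s<2$, problem \eqref{mpfc} is globally well posed and dissipative in $\HH^s$ (Theorem \ref{exist}). The attractors of \cite{GW} attract all bounded sets of $\HH^s$ with prescribed bounds on the means (Theorem \ref{attr}). Every solution converges to an equilibrium at the rate found in \cite{GW} (Theorem \ref{conv}).
\item For $n=3$ and $0<s\le1/3$, the problem is locally well posed in $\HH^s$. The solution is global and converges for all data in an open dense set.
\item For $s<0$, the problem is ill posed in $\HH^s$ in every dimension (Theorem \ref{ill}).
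\end{itemize}
Thus the range of $s$ is optimal up to the endpoint for the whole theory if $n\le2$, and for the local theory if $n=3$. The thermal regularity is covered in all three dimensions.

The main difficulty is that no conservation law is available below $\HH^2$. We follow the philosophy of Bourgain's high--low method \cite{Bo} and of the $I$-method \cite{CKSTT}, which Tsugawa \cite{Ts} applied to attractors: one estimates the energy of a smoothed solution. The difference is that our smoothing operator is not a Fourier multiplier. It is the nonlinear proximal map of $E$ in the $H^{-1}$ metric, in the sense of Moreau \cite{Mo}. With a matching kinetic term, this yields the exact identity \eqref{ident}, which contains no spatial commutator. We have not met this use of the proximal map elsewhere. The remaining terms are estimated through the decoupling theorem of Bourgain and Demeter \cite{BD}, on time intervals that depend on the frequency, a device from \cite{BGT,KT}. The ill-posedness mechanism is the one found by Molinet \cite{Ml} for the cubic Schr\"odinger equation.

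Section 2 contains the notation and the dispersive estimates. The a priori estimates, which are the core of the paper, are in Section 3. Well-posedness and its optimality are treated in Section 4, attractors in Section 5, and convergence to equilibria in Section 6.

Two questions remain open. We do not know whether \emph{all} solutions are global when $n=3$ and $0<s\le1/3$, and we do not treat the endpoint $s=0$.

\section{Preliminaries}

\textit{Notation and functional spaces.} All functions are periodic. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(Q)$, $\langle a\rangle$ for the mean of $a$, and $\overline a=a-\langle a\rangle$. The norm of $L^r(I\times Q)$ is $\|\cdot\|_{r,I}$. Sobolev norms are defined by the Fourier weights $(1+|k|^2)^{s/2}$, $k\in\mathbb Z^n$. Put
\[
A=-\Delta,\qquad B=(1-A)^2,\qquad \mu(\phi)=B\phi-\epsilon\phi+\phi^3 ,
\]
so that \eqref{mpfc} reads $\beta\phi_{tt}+\phi_t+A\mu(\phi)=0$. On functions of zero mean we have $A\ge4\pi^2$, and we set $(a,b)_{-1}=(A^{-1}a,b)$ and $\|a\|_{-j}=\|A^{-j/2}a\|$. We write $\Phi=(\phi,\phi_t)$. The notation $a\ls b$ means $a\le Cb$, and $a\asymp b$ means $a\ls b\ls a$.

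The letters $L,L',N,N',N_0$ denote powers of $2$ that are at least $1$. Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. Let $P_{\le\ell}$ be the multiplier $\chi(k/\ell)$, and put $a_L=P_La=(P_{\le L}-P_{\le L/2})a$. Then $\overline a=\sum_La_L$.

A function of one variable is also a function on the square. Hence every estimate for $n=2$ applies to $n=1$, and in the estimates we assume $n\in\{2,3\}$. Set
\[
p=\frac{2(n+2)}n,\qquad q=n+2,\qquad \frac1{p_*}=1-\frac3p,\qquad \vartheta=\frac{n-2}2 .
\]
Thus $(p,q,p_*)$ is $(4,4,4)$ for $n=2$ and $(10/3,5,10)$ for $n=3$, and
\[
\frac1p+\frac1q=\frac12,\qquad \frac nq=\frac2p,\qquad (n+2)\Big(\frac1p-\frac1q\Big)=\vartheta .
\]

\textit{Mass conservation.} Averaging \eqref{mpfc} gives
\[
m(t):=\langle\phi(t)\rangle=M-\beta\langle\phi_1\rangle e^{-t/\beta},\qquad M=\beta\langle\phi_1\rangle+\langle\phi_0\rangle .
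\]
For $M_0,M_1>0$ let $\HH^s_{M_0,M_1}$ be the set of data in $\HH^s$ with $|M|\le M_0$ and $|\langle\phi_1\rangle|\le M_1$. These constraints are preserved by the flow and by $P_{\le N}$.

\textit{Energy solutions.} We shall use the following results from \cite[Lemmas 3.1, 6.1 and Theorems 4.1, 4.2, 5.1, 5.2]{GW}.

\begin{proposition}\label{known}
\textup{(i)} Each datum in $\HH^2$ gives a unique global solution $\Phi(t)=S(t)\Phi(0)$ that is locally bounded in $\HH^2$. On $\HH^2_{M_0,M_1}$, bounded sets have bounded orbits and there is a bounded absorbing set.

\textup{(ii)} On $\HH^2_{M_0,M_1}$ the semigroup has a global attractor $\mathcal A_0$. It also has an exponential attractor $\mathcal M_0$, that is, a compact positively invariant set of finite fractal dimension which attracts bounded sets exponentially. Both are bounded in $\HH^3$.

\textup{(iii)} Let $h_*$ be a critical point of $E_M(h)=E(h+M)$ among $H^2$ functions of zero mean. There is $\theta\in(0,\frac12)$ such that
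\[
|E_M(h)-E_M(h_*)|^{1-\theta}\ls\|\overline{\mu(h+M)}\|_{-2}
\]
for all $h$ of zero mean close to $h_*$ in $H^2$.
\end{proposition}

\textit{Dispersive estimates.} On functions of zero mean define $\omega=\beta^{-1/2}A^{1/2}(A-1)$, which has order $3$. Let $G=\beta^{-1}\omega^{-1}A$, which has order $-1$ and vanishes on constants. With $u=\overline\phi$ and $U=u+i\omega^{-1}u_t$, equation \eqref{mpfc} becomes
\begin{equation}\label{first}
\mathcal PU:=U_t+i\omega U+\frac i\beta\operatorname{Im}U=iG(\epsilon\phi-\phi^3),\qquad \phi=m+\operatorname{Re}U ,
\end{equation}
and $\|U\|_{H^s}\asymp\|(u,u_t)\|_{\HH^s}$. Let $\Sigma(t)$ be the real-linear semigroup that solves $\mathcal PU=0$. Each Fourier mode is a damped oscillator whose frequency is bounded below. Hence $\Sigma(t)$ commutes with $P_L$, and
\begin{equation}\label{decay}
\|\Sigma(t)g\|_{H^s}\ls e^{-\kappa_0t}\|g\|_{H^s}\qquad\text{for some }\kappa_0>0 .
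\end{equation}

For a given $L$ we split $\phi=\phi^\lo+\phi^\hi$, where $\phi^\lo=P_{\le L/16}\phi$ and $\phi^\hi=\sum_{L'\ge L/8}\phi_{L'}$.

\begin{lemma}\label{str}
Let $\eta>0$ and $L^{-1}\le\varrho\le1$, and let $I$ be an interval with left endpoint $t_0$ and $|I|\le\varrho$. Let $V$ and $F$ have frequencies in $L/2\le|k|\le2L$, with $\mathcal PV=F+iGP_L(f_1f_2f_3)$. Then
\begin{multline*}
\|V\|_{L^\infty(I;L^2)}+\varrho^{-1/p}L^{-\eta}\|V\|_{p,I}\\
\ls\|V(t_0)\|+\|F\|_{L^1(I;L^2)}+\varrho^{1/p}L^{-1+\eta}\sum_{j=1}^3\|f_j^\hi\|_{p,I}\prod_{l\ne j}\Gamma(f_l),
\end{multline*}
where $\Gamma(f)=\|f^\lo\|_{q,I}+\varrho^{1/q-1/p}L^\vartheta\|f^\hi\|_{p,I}$.
\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem 2.2]{BD}. Let $\mathcal S\subset\mathbb R^{n+1}$ be a compact $C^2$ hypersurface with definite second fundamental form, and let $\Omega\subset\mathcal S$ be $L^{-1}$-separated. Then the averaged $L^p$ norm of $\sum_{\xi\in\Omega}c_\xi e^{2\pi i\xi\cdot X}$, over any ball of radius at least comparable to $L^2$, is $\ls L^\eta\|c\|_{\ell^2}$.

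Take for $\mathcal S$ the graph of $-4\pi^2\beta^{-1/2}|y|^3$ over $1/2\le|y|\le2$, with the points $y=k/L$ and $X=(Lx,L^3t)$. By periodicity in $x$, every $g$ with frequencies in $L/2\le|k|\le2L$ satisfies
\[
\|e^{-it\beta^{-1/2}A^{3/2}}g\|_{p,[0,1/L]}\ls L^{-1/p+\eta}\|g\| .
\]
The same bound holds for $e^{-it\omega}g$. Indeed, the factor $e^{it\beta^{-1/2}A^{1/2}}$ can be expanded in a power series, and $\|(tA^{1/2})^jg\|\le C^j\|g\|$ for $0\le t\le1/L$. We sum over $O(\varrho L)$ intervals and interpolate with the bound $L^{n/2}\|g\|$ in $L^\infty$. This gives
\begin{equation}\label{free}
\|e^{-it\omega}g\|_{r,I}\ls\varrho^{1/r}L^{n/2-(n+2)/r+\eta}\|g\|,\qquad p\le r<\infty .
\end{equation}

Now expand $f_1f_2f_3$ into low and high factors. The product of the three low factors is annihilated by $P_L$. A product with $j\ge1$ high factors is estimated by H\"older's inequality in $L^{r'}(I\times Q)$, where $1/r'=j/p+(3-j)/q$. For the conjugate exponent $r$, the constant in \eqref{free} is
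\[
\varrho^{1/p}L^\eta(\varrho^{1/q-1/p}L^\vartheta)^{j-1}.
\]
The operator $G$ contributes $L^{-1}$. Since $r'<p$, duality and the Christ--Kiselev lemma \cite{CK} give the claim when the damping term is absent. That term is then handled by Gronwall's inequality in $L^2$ and included in $F$.
\end{proof}

\textit{Notion of solution.} Given $s\in(0,2)$, put $\sigma=\min\{s,\frac12\}$ and $\eta=\sigma/10$. For a sequence of weights $d=(d_L)$ define
\begin{gather*}
b_L(V)=\|V_L\|_{L^\infty(I;L^2)}+L^{-\eta}\|V_L\|_{p,I},\\
\|V\|_{Y^d(I)}=\sup_I|\langle V\rangle|+\Big(\sum_Ld_L^2\,b_L(V)^2\Big)^{1/2}.
\end{gather*}
We write $Y^s$ when $d_L=L^s$. Note that $Y^s(I)\subset L^p(I\times Q)$ and $p>3$.

\begin{definition}
An $\HH^s$-solution on $[0,T]$ is a distributional solution of \eqref{mpfc} with $\Phi\in C([0,T];\HH^s)$ and $U\in Y^s([0,T])$.
\end{definition}

\section{A priori dissipative estimates}

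In this section $s_n<\sigma\le1/2$, and $\phi$ is a smooth solution on $[0,\infty)$ with $\Phi(0)\in\HH^\sigma_{M_0,M_1}$. Unless otherwise indicated, constants depend only on $\sigma,\beta,\epsilon,M_0,M_1$. We shall prove

\begin{proposition}\label{apriori}
There is $R_0$ with the following property. For each $R$ there are $C_R$ and $t_R$ such that $\|\Phi(0)\|_{\HH^\sigma}\le R$ implies
\[
\|\Phi(t)\|_{\HH^{\sigma/2}}\le C_R\quad(t\ge0),\qquad \|\Phi(t)\|_{\HH^{\sigma/2}}\le R_0\quad(t\ge t_R).
\]
\end{proposition}

The condition $\sigma>s_n$ says exactly that the number $\gamma$ defined by
\begin{equation}\label{gamma}
\frac{4-2\sigma}{8-n}=\frac23-2\gamma
\end{equation}
is positive. In this section we take $\eta=\min\{\sigma/10,\gamma/5\}$.

\subsection{A modified energy}

Let $\lambda=N^{-6}$. For $w\in H^2$ and $y,y'\in H^2$ of zero mean, set
\[
\LL=B-\epsilon+3w^2,\qquad \fa(y,y')=(y,y')_{-1}+\lambda(\LL y,y').
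\]
By interpolation, $\lambda\|y\|^2\ls\lambda^{2/3}(\|y\|_{-1}^2+\lambda\|y\|_{H^2}^2)$. So if $N$ is large, as we assume from now on, then
\begin{equation}\label{coer}
\|y\|_{-1}^2+\lambda\|y\|_{H^2}^2\ls\fa(y,y)\qquad\text{uniformly in }w .
\end{equation}
Therefore the functional
\[
w\mapsto E(w)+\frac1{2\lambda}\|\phi(t)-w\|_{-1}^2
\]
is strictly convex and coercive on $\{w\in H^2:\langle w\rangle=m(t)\}$. Let $w(t)$ be its minimizer, and use this $w$ in $\LL$ and $\fa$. Its Euler--Lagrange equation is
\begin{equation}\label{EL}
v:=\phi-w=\lambda A\mu(w).
\end{equation}
By \eqref{coer}, the implicit function theorem and elliptic regularity, $w$ is smooth in $(x,t)$. Define $z$ and $\zeta$, of zero mean, by
\[
z+\lambda A\LL z=u_t,\qquad \zeta+\lambda A\LL\zeta=-3\lambda A(w^2).
\]
Equivalently, $\fa(z,y)=(u_t,y)_{-1}$ and $\fa(\zeta,y)=-3\lambda(w^2,y)$ for all $y$ of zero mean. Differentiating \eqref{EL}, and using \eqref{coer}, we find
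\begin{equation}\label{zeta}
w_t=z+m'(1+\zeta),\qquad \|\zeta\|_{H^2}\ls\lambda^{-1/2}\fa(\zeta,\zeta)^{1/2}\ls\|w\|_{L^4}^2 .
\end{equation}
Finally, put
\begin{align}
\KK&=\fa(z,z)=(u_t,z)_{-1}=\max_y\big[2(u_t,y)_{-1}-\fa(y,y)\big],\label{kin}\\
\mathcal E_N&=E(w)+\frac1{2\lambda}\|v\|_{-1}^2+\frac\beta2\KK,\nonumber\\
\mathcal H_N&=1+\|w\|_{H^2}^2+\|w\|_{L^4}^4+\lambda^{-1}\|v\|_{-1}^2+\KK .\nonumber
\end{align}
Then $\mathcal E_N+C\asymp\mathcal H_N$ for a large constant $C$.

\begin{lemma}\label{energy}
We have
\begin{equation}\label{ident}
\frac d{dt}\mathcal E_N+\KK=-\int_Q(3wv^2+v^3)z\,dx-3\beta\lambda\int_Qww_tz^2\,dx+m'\langle\mu(w)\rangle .
\end{equation}
Moreover, there are positive constants $\nu,C_0,\kappa$, independent of $N$, such that
\[
\mathcal Y_N=\mathcal E_N+\nu\beta(u_t,\overline w)_{-1}+C_0
\]
satisfies $\mathcal Y_N\asymp\mathcal H_N$ and
\begin{equation}\label{dY}
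\frac d{dt}\mathcal Y_N+\kappa\mathcal Y_N\le C(1+\mathcal R_1+\mathcal R_2).
\end{equation}
Here
\begin{align*}
\mathcal R_1&=\int_Q\Big(|wz|(v^2+\lambda z^2)+(1+|w|+|z|)|v|^3\Big)dx,\\
\mathcal R_2&=\int_Q\Big(\lambda|w|(1+|\zeta|)z^2+(1+|w|)w^2|v|\Big)dx .
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{EL} and the definition of $z$,
\begin{align*}
\frac d{dt}\Big(E(w)+\frac1{2\lambda}\|v\|_{-1}^2\Big)&=(\mu(w),w_t+v_t)=(\mu(w),z+\lambda A\LL z)+m'\langle\mu(w)\rangle\\
&=(\mu(w)+\LL v,z)+m'\langle\mu(w)\rangle .
\end{align*}
By \eqref{kin} and \eqref{mpfc},
\[
\frac\beta2\KK'=\beta(u_{tt},z)_{-1}-3\beta\lambda\int_Qww_tz^2dx=-\KK-(\mu(\phi),z)-3\beta\lambda\int_Qww_tz^2dx .
\]
Since $\mu(\phi)-\mu(w)-\LL v=3wv^2+v^3$, the sum of these two relations is \eqref{ident}.

Next, \eqref{mpfc} and \eqref{zeta} give
\[
\beta\frac d{dt}(u_t,\overline w)_{-1}=\beta\KK+\beta m'\fa(z,\zeta)-\fa(z,\overline w)-(\mu(\phi),\overline w).
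\]
Let $\Pi=\mathcal H_N-\KK$. Both $\fa(\zeta,\zeta)$ and $\fa(\overline w,\overline w)$ are $\ls\Pi$. Hence
\[
|\fa(z,\zeta)|+|\fa(z,\overline w)|\ls(\KK\Pi)^{1/2},
\]
which also shows that $\mathcal Y_N\asymp\mathcal H_N$ for small $\nu$ and large $C_0$. By \eqref{EL} we have $(v,\mu(w))=\lambda^{-1}\|v\|_{-1}^2$, and so
\[
(\mu(\phi),\overline w)=(\mu(w),\overline w)+\lambda^{-1}\|v\|_{-1}^2+\int_Q\big((\phi^3-w^3)\overline w-vw^3\big)dx .
\]
The first two terms add up to at least $c\Pi-C$, and the integral is $O(\mathcal R_1+\mathcal R_2)$. Thus
\[
\beta\frac d{dt}(u_t,\overline w)_{-1}\le C\KK-\frac c2\Pi+C(1+\mathcal R_1+\mathcal R_2).
\]
Add $\nu$ times this inequality to \eqref{ident}, with $\nu$ small. Since $|m'\langle\mu(w)\rangle|\ls\Pi^{3/4}$, Young's inequality and \eqref{zeta} yield \eqref{dY}.
\end{proof}

\begin{lemma}\label{static}
Suppose that at some time $\mathcal H_N\le D=K^{8-n}$, where $1\le K\le N$. Then
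\begin{align}
\|w\|_{L^r}&\ls K^{2-n/r}&&(4\le r\le\infty),\label{wr}\\
\|z\|_{H^a}&\ls N^{1+a}D^{1/2}&&(0\le a\le2),\label{za}\\
\|U_L\|&\ls L^{-2}D^{1/2}&&(L\le N).\label{UL}
\end{align}
\end{lemma}

\begin{proof}
The case $r=4$ of \eqref{wr} is immediate. Splitting $w$ at frequency $K$ gives
\[
\|w\|_{L^\infty}\ls K^{n/4}\|w\|_{L^4}+K^{n/2-2}\|w\|_{H^2}\ls K^2,
\]
and the other cases follow by interpolation. Estimate \eqref{za} follows from \eqref{coer} by interpolation.

Let $L\le N$. Then $\|u_L\|\ls L^{-2}\|w\|_{H^2}+L\|v\|_{-1}\ls L^{-2}D^{1/2}$. For $y=P_L^2u_t$ we have $\fa(y,y)\ls\|y\|_{-1}^2$, because $\|w\|_{L^\infty}\ls N^2$. Therefore
\[
\|P_Lu_t\|_{-1}^2=\fa(z,y)\ls D^{1/2}\|P_Lu_t\|_{-1},
\]
which gives $\|\omega^{-1}P_Lu_t\|\ls L^{-2}D^{1/2}$.
\end{proof}

\subsection{Estimate of the remainder}

Let $J$ be a compact time interval with $|J|\le1$, and let $K_*$ be a large constant. In the next two lemmas we assume that
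\begin{equation}\label{hyp}
\begin{gathered}
D=K^{8-n},\qquad K_*\le K\le N^{2/3},\\
\mathcal H_{N'}(t)\le D\,(N'/N)^{4-2\sigma}\quad\text{for all }N'\ge N,\ t\in J .
\end{gathered}
\end{equation}
In particular $D\le N^4$. Applying \eqref{UL} at each level $N'\ge N$, we get on $J$
\begin{equation}\label{alpha}
\|U_L\|\ls\alpha_L:=D^{1/2}L^{-\sigma}\min\{L,N\}^{\sigma-2}\qquad\text{for all }L .
\end{equation}
We bound $P_{\le N}v$ by $N\|v\|_{-1}$, and the rest of $v=\phi-w$ by \eqref{alpha} and $\|w\|_{H^2}$. Together with \eqref{wr} and Bernstein's inequality, this gives
\begin{equation}\label{low}
\|v\|\ls D^{1/2}N^{-2}\le1,\qquad \|P_{\le L/16}\phi\|_{L^q}\ls K^{2-n/q}+L^{n/p}.
\end{equation}

\begin{lemma}\label{nonlinstr}
If \eqref{hyp} holds and $K_*$ is large enough, then
\[
\sum_L\min\{L,N\}^3\,\|U_L\|_{p,J}\ls Z:=K^{7/2-n/p}N^{1+5\eta}.
\]
\end{lemma}

\begin{proof}
Define
\[
\tau_L=L^{-10\eta}\min\{L^{-1},L^{n+1}K^{-n-4}\},\qquad T_L=\max\{L^{-3},\tau_L\}.
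\]
Let $X$ be the least constant such that
\begin{equation}\label{X}
\|U_L\|_{p,I}\le XL^{-1/p+\eta}\alpha_L\qquad\text{for all $L$ and all $I\subset J$ with }|I|\le T_L .
\end{equation}
We claim that $X\ls1$.

If $T_L=L^{-3}$, Bernstein's inequality gives $\|U_L\|_{p,I}\ls L^{-3/p+n/q}\alpha_L=L^{-1/p}\alpha_L$.

Suppose instead that $T_L=\tau_L>L^{-3}$. Then
\begin{equation}\label{KL}
(K/L)^{n+4}<L^{-10\eta},
\end{equation}
and in particular $L>K$. For $L'\ge L/8$, the interval $I$ is a union of $O((L'/L)^{1+10\eta})$ intervals of length at most $T_{L'}$. Also $\alpha_{L'}\ls(L/L')^\sigma\alpha_L$ and $\eta+10\eta/p\le4\eta<\sigma$. Summing \eqref{X} over $L'$, we find
\[
\|\phi^\hi\|_{p,I}\ls XL^{-1/p+\eta}\alpha_L .
\]
We apply Lemma \ref{str} to $U_L$, with $\varrho=1/L$ and $F=i\epsilon Gu_L$. By \eqref{low},
\[
\|U_L\|_{p,I}\ls L^{-1/p+\eta}\alpha_L\big(1+(\Theta_1+\Theta_2)X+\Theta_3X^3\big),
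\]
where
\begin{gather*}
\Theta_1=L^{-1-2/p+2\eta}\,\tau_L^{2/q}K^{4-2n/q},\qquad
\Theta_2=L^{-1-2/p+2\eta}\,\tau_L^{2/q}L^{2n/p},\\
\Theta_3=L^{n-4+4\eta}\alpha_L^2 .
\end{gather*}
Each of these is at most $L^{-2\eta}$, as we now check.
\begin{itemize}
\item Since $\Theta_1=L^{2\eta}(\tau_LL^{-n-1}K^{n+4})^{2/q}$ and $q\le5$, we have $\Theta_1\le L^{2\eta-20\eta/q}\le L^{-2\eta}$.
\item Since $\tau_L\le L^{-1}$ and $\eta\le1/20$, we have $\Theta_2\le L^{-2+2n/p+2\eta}\le L^{-1/5+2\eta}\le L^{-2\eta}$.
\item For $L\le N$, \eqref{KL} gives $\Theta_3=L^{4\eta}(K/L)^{8-n}\le L^{-3\eta}$. For $L>N$ we have $\alpha_L\le1$, so $\Theta_3\le L^{-1+4\eta}$.
\end{itemize}
Combining the two cases,
\[
X\le C+CK_*^{-2\eta}(X+X^3).
\]
The same inequality holds on every initial segment of $J$. Since $\phi$ is smooth, $X$ depends continuously on the right endpoint of the segment, and it vanishes when the segment is a point. Hence $X\le2C$ if $K_*$ is large.

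Covering $J$ by $O(1/T_L)$ intervals, we conclude that
\[
\|U_L\|_{p,J}\ls L^{4\eta}\big(1+K^{n+4}L^{-n-2}\big)^{1/p}\alpha_L .
\]
For $L\ge N$ the bracket is at most $2$, and these frequencies contribute $O(D^{1/2}N^{1+4\eta})$ to the sum. For $K\le L\le N$ we get
\[
L^3\|U_L\|_{p,J}\ls N^{4\eta}D^{1/2}\big(L+K^{(n+4)/p}L^{1-n/2}\big)\ls N^{4\eta}D^{1/2}\big(N+K^{1+n/q}\big).
\]
For $L\le K$, Bernstein's inequality gives $L^3\|U_L\|_{p,J}\ls D^{1/2}L^{1+n/q}$. Finally, $K^{3/2}\le N$ and $n/q\ge1/2$ imply
\[
D^{1/2}(N+K^{1+n/q})\ls D^{1/2}K^{n/q-1/2}N=K^{7/2-n/p}N .
\]
There are $O(\log N)$ frequencies $L\le N$, so the lemma follows.
\end{proof}

\begin{lemma}\label{flux}
If \eqref{hyp} holds, $K_*$ is large enough and $K\le N^{2/3-\gamma}$, then
\[
\int_J(\mathcal R_1+\mathcal R_2)\,dt\ls N^{-\gamma}D .
\]
\end{lemma}

\begin{proof}
Let $\RR=(1+\lambda AB)^{-1}$. The standard kernel bounds for smooth symbols on dyadic annuli show that, on $L^p(Q)$,
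\[
\|\RR P_L\|\ls\min\{1,(N/L)^6\},\qquad \|\lambda\RR ABP_L\|\ls\min\{(L/N)^6,1\},
\]
\[
\|\lambda\RR A\|\ls\sum_L\min\{\lambda L^2,L^{-4}\}\ls N^{-4}.
\]
The equations for $z$ and $v$ can be written as
\[
z=\RR u_t-\lambda\RR A\big((3w^2-\epsilon)z\big),\qquad v=\lambda\RR ABu+\lambda\RR A(w^3-\epsilon w).
\]
By \eqref{wr}, the last term of the first equation is $O((K/N)^4\|z\|_{L^p})$ in $L^p$. It can be absorbed, since $K/N\le K_*^{-1/2}$. The last term of the second equation is $O(N^{-4}K^{6-n/p})$ in $L^p$, and $N^{-4}K^{6-n/p}\le N^{-3}Z$ because $K^{5/2}\le N^2$. Lemma \ref{nonlinstr} therefore gives
\[
\|z\|_{p,J}\ls Z,\qquad \|v\|_{p,J}\ls N^{-3}Z .
\]
By \eqref{wr}, \eqref{za} with $a=n/2-n/p_*$, and $K\le N$, we have at each time
\[
1+\|w\|_{L^{p_*}}+N^{-3}\|z\|_{L^{p_*}}\ls K^{2-n/p_*}.
\]
H\"older's inequality, with $1/p_*+3/p=1$, now yields
\[
\int_J\mathcal R_1\,dt\ls K^{2-n/p_*}N^{-6}Z^3=D\,K^{9/2}N^{-3+15\eta}\le DN^{-\gamma}.
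\]
For the other term we use \eqref{zeta}, \eqref{wr}, \eqref{za} and \eqref{low}:
\[
\mathcal R_2\ls\lambda K^2D^{1/2}\,N^2D+K^2D^{1/2}\,D^{1/2}N^{-2}\ls DK^2N^{-2}\le DN^{-2/3}.
\]
Since $\gamma<2/3$, the proof is finished.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{apriori}.}
We first estimate $\mathcal Y_N(0)$. Use $P_{\le N}\phi_0$ as a competitor in the minimum problem that defines $w$, and note that $\|P_{\le N}\phi_0\|_{L^4}^4\ls N^nR^4\le N^{4-2\sigma}R^4$. By \eqref{kin} and \eqref{coer},
\[
\KK(0)\ls\sum_{k\ne0}\frac{|\widehat{\phi_1}(k)|^2}{|k|^2(1+\lambda|k|^6)}\ls N^{4-2\sigma}R^2 .
\]
Thus $\mathcal Y_N(0)\le C(R)N^{4-2\sigma}$.

For a large $N_0$, to be chosen in terms of $R$, set
\[
\Lambda(t)=\sup_{N\ge N_0}(N_0/N)^{4-2\sigma}\,\mathcal Y_N(t),\qquad\text{so that}\quad\Lambda(0)\le C(R)N_0^{4-2\sigma}.
\]
The competitor $w=\phi$ shows that $\mathcal Y_N$ is bounded uniformly in $N$ on compact time intervals. Hence $\Lambda$ is continuous.

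Let $\Lambda_*$ be a large constant independent of $R$ and $N_0$. Suppose that $\Lambda\le\overline\Lambda$ on $J=[t_0,t]$, where $|J|\le1$ and
\[
\Lambda_*\le\overline\Lambda\le2\max\{\Lambda(0),\Lambda_*\}.
\]
Then \eqref{hyp} holds for every $N\ge N_0$, with $D=C\overline\Lambda(N/N_0)^{4-2\sigma}$. Indeed, $K\ge K_*$ if $\Lambda_*$ is large. Also $D\le C(R)N^{4-2\sigma}$, so \eqref{gamma} gives $K\le N^{2/3-\gamma}$ if $N_0$ is large. Integrating \eqref{dY} and using Lemma \ref{flux}, we obtain
\[
\Lambda(t)\le e^{-\kappa(t-t_0)}\Lambda(t_0)+C_1+C_2N_0^{-\gamma}\overline\Lambda ,
\]
where $C_1$ and $C_2$ do not depend on $\Lambda_*$, $R$ or $N_0$.

Put $\iota=(1-e^{-\kappa})/8$. Choose $\Lambda_*$ so that also $C_1\le\iota\Lambda_*$, and then $N_0$ so that also $C_2N_0^{-\gamma}\le\iota$. We argue by induction on $t_0=0,1,2,\dots$, with $\overline\Lambda=2\max\{\Lambda(t_0),\Lambda_*\}$. As long as $\Lambda\le\overline\Lambda$, we have
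\[
\Lambda(t)\le\big(e^{-\kappa(t-t_0)}+3\iota\big)\max\{\Lambda(t_0),\Lambda_*\}<\overline\Lambda .
\]
By continuity this holds on all of $[t_0,t_0+1]$. Since $e^{-\kappa}+3\iota<1$, the induction continues. We conclude that $\Lambda(t)\le2\max\{\Lambda(0),\Lambda_*\}$ for all $t$, and that $\Lambda(t)\le2\Lambda_*$ after a time that depends only on $R$.

Finally, \eqref{alpha} with $N=N_0$ gives $\|U_L(t)\|\ls\overline\Lambda{}^{1/2}L^{-\sigma}$ for all $L$. Hence $\|U(t)\|_{H^{\sigma/2}}\ls\overline\Lambda{}^{1/2}$, with a constant independent of $N_0$. \hfill$\square$

\section{Existence and uniqueness of infinite-energy solutions}

We can now establish

\begin{theorem}\label{exist}
Let $n\le3$ and $0<s<2$.

\textup{(i)} For every $R$ there is $T>0$ such that each datum with $\|\Phi(0)\|_{\HH^s}\le R$ gives a unique $\HH^s$-solution on $[0,T]$. For data in $\HH^2$ it is the energy solution. Any two $\HH^s$-solutions that are bounded by $R$ in $\HH^s$ on $[0,t]$ satisfy
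\begin{equation}\label{lip}
\|\Phi(t)-\widetilde\Phi(t)\|_{\HH^s}\le C_Re^{C_Rt}\|\Phi(0)-\widetilde\Phi(0)\|_{\HH^s}.
\end{equation}

\textup{(ii)} If $s>s_n$, all solutions are global. On $\HH^s_{M_0,M_1}$, bounded sets have bounded orbits and there is a bounded absorbing set.

\textup{(iii)} If $n=3$ and $s\le1/3$, there is an open dense subset of $\HH^s$, containing $\HH^3$, on which the solutions are global and bounded in $\HH^s$.
\end{theorem}

In particular, the solution is the limit of the energy solutions issued from any regularization of the data. We keep the notation $S(t)$ for the solution operator.

We need two lemmas. Return to $\sigma=\min\{s,\frac12\}$ and $\eta=\sigma/10$, and put $\delta=\sigma/2$. For $\ell\ge s$ consider the weights
\[
d_L=L^s\min\{L,N\}^{\ell-s},\qquad \tilde d_L=L^{-\delta}d_L,\qquad |g|_{\ell,N}^2=\sum_Ld_L^2\|g_L\|^2 .
\]
For fixed $N$ they define norms equivalent to those with weight $L^s$. The constants below may depend on $\ell$, but not on $N$. Let $\mathcal D[f]$ be the solution of $\mathcal PV=iGf$ on $I$ that vanishes at the left endpoint of $I$.

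\begin{lemma}\label{tri}
There is $a>0$ such that, for $|I|\le1$,
\begin{gather*}
\|\mathcal D[f]\|_{Y^d(I)}\ls|I|\,\|f\|_{Y^{\tilde d}(I)},\\
\|\mathcal D[f_1f_2f_3]\|_{Y^d(I)}\ls|I|^a\sum_{j=1}^3\|f_j\|_{Y^{\tilde d}(I)}\prod_{l\ne j}\|f_l\|_{Y^s(I)} .
\end{gather*}
\end{lemma}

\begin{proof}
We use Lemma \ref{str} with $\varrho=1$. The first estimate is immediate, since $G$ has order $-1$.

For the second, interpolation between $L^p$ and $L^\infty$ gives $\|f_{L'}\|_{q,I}\ls(L')^{\vartheta+\eta}b_{L'}(f)$. As $\vartheta\le1/2$, it follows that
\[
\Gamma(f)\ls L^{1/2-\sigma+\eta}\|f\|_{Y^s}.
\]
For $L'\ge L/8$ we have $(L'/L)^sd_L\ls d_{L'}$. Since $\eta+\delta<s$,
\[
d_L\|f^\hi\|_{p,I}\ls L^{\eta+\delta}\|f\|_{Y^{\tilde d}} .
\]
Hence $d_Lb_L(\mathcal D[f_1f_2f_3])$ is bounded by the sum in the statement times $CL^{-2\sigma+4\eta+\delta}\le CL^{-\sigma}$.

On the other hand, $\|f_1f_2f_3\|_{1,I}\le|I|^{1/10}\prod_j\|f_j\|_{p,I}$. By Bernstein's inequality, the same quantity is bounded by the same sum times $CL^{\ell+2}|I|^{1/10}$. We take the smaller of the two bounds and sum over $L$.
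\end{proof}

Take $\ell=s$. By Lemmas \ref{str} and \ref{tri}, the map
\[
U\mapsto\Sigma(t)U(0)+\mathcal D[\epsilon\phi-\phi^3],\qquad \phi=m+\operatorname{Re}U,
\]
is a contraction on a ball of $Y^s([0,T])$ for some $T=T(R)$. Its fixed point belongs to $C([0,T];H^s)$, because each $U_L$ is continuous in time. The same estimates, applied to differences on short intervals, give uniqueness and \eqref{lip}. Thus a solution can be continued as long as it stays bounded in $\HH^s$.

\begin{lemma}\label{smooth}
Let $\Phi$ be an $\HH^s$-solution with $\|\Phi(t)\|_{\HH^s}\le R$ on $[0,T]$. Then
\[
|U(t)|_{\ell,N}\le Ce^{-\kappa_0t/2}|U(0)|_{\ell,N}+C\qquad(0\le t\le T),
\]
where $C$ depends on $R$ and $\ell$, but not on $N$ or $T$.
\end{lemma}

\begin{proof}
Divide $[0,T]$ into intervals $I_j$ with left endpoints $t_j=j\tau$, where $\tau=\tau(R,\ell)$ is small. Put $x_j=|U(t_j)|_{\ell,N}$. The contraction argument gives $\|\phi\|_{Y^s(I_j)}\le C$, and then Lemma \ref{tri} gives $\|\phi\|_{Y^d(I_j)}\le C(x_j+1)$.

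For every $\iota>0$ we have $\tilde d_L\le\iota d_L+C_\iota L^s$, uniformly in $N$. A second use of Lemma \ref{tri} shows that
\[
\|\mathcal D[\epsilon\phi-\phi^3]\|_{Y^d(I_j)}\le C\iota x_j+C_\iota .
\]
By \eqref{decay},
\[
x_j\le Ce^{-\kappa_0t_j}x_0+C\sum_{l<j}e^{-\kappa_0(t_j-t_l)}(\iota x_l+C_\iota).
\]
We conclude by choosing $\iota$ small and applying the discrete Gronwall lemma.
\end{proof}

Letting $N\to\infty$ shows that $\HH^\ell$ regularity propagates, with a bound that is uniform in time. We also record that
\begin{equation}\label{split}
\begin{gathered}
\|P_{\le N}g\|_{H^3}+N^{3-s}\|g-P_{\le N}g\|_{H^s}\ls|g|_{3,N},\\
|g|_{3,N}\ls\min\{\|g\|_{H^3},\,N^{3-s}\|g\|_{H^s}\}
\end{gathered}
\end{equation}
for $g$ of zero mean.

\medskip
\noindent\textbf{Proof of Theorem \ref{exist}.}
(i) It remains to consider data in $\HH^2$. By Lemma \ref{smooth} the solution is bounded in $\HH^2$, so it is the solution given by Proposition \ref{known}(i). In particular it is global, and it is smooth if the data are smooth.

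(ii) Consider first smooth data in a bounded subset of $\HH^s_{M_0,M_1}$. Proposition \ref{apriori} bounds the solutions in $\HH^{\sigma/2}$. Apply Lemma \ref{smooth} with $(\sigma/2,s)$ in place of $(s,\ell)$, and let $N\to\infty$. This gives a uniform bound in $\HH^s$. Applying the lemma again from time $t_R$ on, with $R_0$ in place of $R$, gives an absorbing ball in $\HH^s$. By density and (i), both bounds extend to all data.

(iii) It suffices to show that each $\Psi_0\in\HH^3$ has a neighborhood in $\HH^s$ on which solutions are global and bounded. Fix $M_0,M_1$ suitable for all data within distance $1$ of $\Psi_0$. By Proposition \ref{known}(i), there are $R_1\ge\|\Psi_0\|_{\HH^2}+1$, $R_2$ and $T_0>0$ such that, for $\Psi\in\HH^2_{M_0,M_1}$,
\[
\|\Psi\|_{\HH^2}\le R_1\quad\Longrightarrow\quad\sup_{t\ge0}\|S(t)\Psi\|_{\HH^2}\le R_2,\qquad\|S(T_0)\Psi\|_{\HH^2}\le R_1-1 .
\]
Let $\|\Phi(0)-\Psi_0\|_{\HH^s}\le N^{s-3}$ with $N$ large, and put $\Psi(t)=P_{\le N}\Phi(t)$. Then $\|\Psi(0)\|_{\HH^2}\le R_1$, and $|U(0)|_{3,N}\le C$ by \eqref{split}. Here and below, $C$ is independent of $N$.

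Suppose that $\|\Phi\|_{\HH^s}\le R_2+1$ on some interval $[0,T]$. By Lemma \ref{smooth} and \eqref{split},
\[
\|\Psi(t)\|_{\HH^3}\le C,\qquad\|\Phi(t)-\Psi(t)\|_{\HH^s}\le CN^{s-3}\qquad(0\le t\le T),
\]
with $C$ also independent of $T$. If $\|\Psi(t_0)\|_{\HH^2}\le R_1$, then $S(t-t_0)\Psi(t_0)$ is bounded in $\HH^3$. For $t\in[t_0,t_0+T_0]\cap[0,T]$, \eqref{lip} and interpolation then give
\[
\|\Phi(t)-S(t-t_0)\Psi(t_0)\|_{\HH^s}\le CN^{s-3},\qquad\|\Psi(t)-S(t-t_0)\Psi(t_0)\|_{\HH^2}\le CN^{-1}.
\]
For large $N$ it follows that $\|\Phi(t)\|_{\HH^s}\le R_2+\frac12$, and that $\|\Psi(t_0+T_0)\|_{\HH^2}\le R_1$ if $t_0+T_0\le T$. By induction, the bound $R_2+1$ on $[0,T]$ improves to $R_2+\frac12$. By continuity, the solution is global and bounded. \hfill$\square$

\medskip
The condition $s>0$ cannot be replaced by any condition that allows $s<0$.

\begin{theorem}\label{ill}
Let $n\le3$ and $T>0$. Let $(\phi_0,\phi_1)$ be smooth with $\phi_0$ nonconstant, and let $\phi$ be the corresponding solution. Let $\phi^j$ be the solution with data $(\phi_0+\cos(2\pi jx_1),\phi_1)$. These data converge to $(\phi_0,\phi_1)$ in $\HH^s$ for every $s<0$, but $\phi^j$ does not converge to $\phi$ in $\mathcal D'((0,T)\times Q)$.
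\end{theorem}

\begin{proof}
The convergence of the data is clear. Let $\mathcal W^a$ be the space with norm $\sum_k(1+|k|)^a|\widehat g(k)|$. Then $\mathcal W^0$ is an algebra, $G$ maps $\mathcal W^0$ into $\mathcal W^1$, and $\Sigma(t)$ is uniformly bounded on each $\mathcal W^a$. By Duhamel's formula for \eqref{first}, $U^j$ is bounded in $C([0,T_0];\mathcal W^0)$ for some $T_0\in(0,T)$ independent of $j$.

Consequently, $V^j=U^j-\Sigma(t)\cos(2\pi jx_1)$ is bounded in $\mathcal W^1$, and $V^j_t$ is bounded in $\mathcal W^{-2}$. By the Arzel\`a--Ascoli theorem, a subsequence of $V^j$ converges uniformly on $[0,T_0]\times Q$. Along it, $\phi^j=\psi^j+\rho^j$, where $\psi^j$ converges uniformly to some $\psi$, and
\[
\rho^j=\big(e^{-t/(2\beta)}\cos(\nu_jt)+o(1)\big)\cos(2\pi jx_1),\qquad\nu_j\to\infty .
\]
In the weak-$*$ topology of $L^\infty$, both $\rho^j$ and $(\rho^j)^3$ tend to $0$, whereas $(\rho^j)^2$ tends to $\frac14e^{-t/\beta}$. Hence $\phi^j\to\psi$ in distributions, and
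\[
\beta\psi_{tt}+\psi_t+A\mu(\psi)+\tfrac34e^{-t/\beta}A\psi=0\qquad\text{on }(0,T_0)\times Q .
\]
If $\psi=\phi$, then $A\phi=0$ on $(0,T_0)\times Q$. This is impossible, because $\phi_0$ is not constant.
\end{proof}

\section{Global and exponential attractors}

Enlarging the phase space does not enlarge the attractors.

\begin{theorem}\label{attr}
Let $s_n<s<2$. The set $\mathcal A_0$ of Proposition \ref{known} is the global attractor of $S(t)$ on $\HH^s_{M_0,M_1}$, and $\mathcal M_0$ is an exponential attractor. In particular, for every bounded $\mathcal B\subset\HH^s_{M_0,M_1}$ there are $C_{\mathcal B},\gamma_{\mathcal B}>0$ such that
\[
\operatorname{dist}_{\HH^s}(S(t)\mathcal B,\mathcal M_0)\le C_{\mathcal B}e^{-\gamma_{\mathcal B}t}\qquad(t\ge0),
\]
where $\operatorname{dist}$ denotes the Hausdorff semidistance.
\end{theorem}

The main step is an asymptotic smoothing property, which holds for every $s\in(0,2)$.

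\begin{lemma}\label{asym}
Let $\Phi$ be a global $\HH^s$-solution with $\sup_{t\ge0}\|\Phi(t)\|_{\HH^s}\le R$. For each $t\ge0$ there is $N=N(t)$ such that
\[
\|P_{\le N}\Phi(t)\|_{\HH^3}\le C_R,\qquad\|\Phi(t)-P_{\le N}\Phi(t)\|_{\HH^s}\le C_Re^{-\kappa_0t/2}.
\]
\end{lemma}

\begin{proof}
Choose $N$ with $N^{3-s}\asymp e^{\kappa_0t/2}$. By \eqref{split} and Lemma \ref{smooth}, $|U(t)|_{3,N}\le C_R$. Now use \eqref{split} again.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{attr}.}
We use the transitivity argument of \cite{FGMZ}. By Theorem \ref{exist}(ii) and Lemma \ref{asym}, there is a bounded set $\mathcal B_1\subset\HH^3_{M_0,M_1}$ such that
\[
\operatorname{dist}_{\HH^s}(S(\tau)\mathcal B,\mathcal B_1)\le Ce^{-\kappa_0\tau/2}.
\]
The orbits of $\mathcal B$ and $\mathcal B_1$ are bounded in $\HH^s$. So \eqref{lip} gives, for a small $a>0$,
\[
\operatorname{dist}_{\HH^s}\big(S(\tau+a\tau)\mathcal B,S(a\tau)\mathcal B_1\big)\le Ce^{Ca\tau-\kappa_0\tau/2}\le Ce^{-\kappa_0\tau/4}.
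\]
By Proposition \ref{known}(ii), $\mathcal B_1$ is attracted by $\mathcal A_0$, and exponentially by $\mathcal M_0$, in $\HH^2$ and hence in $\HH^s$. The same is therefore true of $\mathcal B$ in $\HH^s$. The invariance properties are unchanged. Compactness and finite fractal dimension are preserved by the embedding $\HH^2\subset\HH^s$. \hfill$\square$

\section{Convergence to equilibria}

Finally, we extend \cite[Theorem 6.1]{GW} to infinite-energy solutions.

\begin{theorem}\label{conv}
Let $n\le3$ and $0<s<2$, and let $\Phi$ be a global $\HH^s$-solution that is bounded in $\HH^s$. This covers every datum in $\HH^s$ if $s>s_n$, and an open dense set of data otherwise. Then there is a smooth $\phi_\infty$ with
\[
A\mu(\phi_\infty)=0,\qquad\langle\phi_\infty\rangle=M=\beta\langle\phi_1\rangle+\langle\phi_0\rangle,
\]
such that
\[
\|\phi(t)-\phi_\infty\|_{H^s}+\|\phi_t(t)\|_{H^{s-3}}\le C(1+t)^{-\frac\theta{1-2\theta}}\qquad(t\ge0).
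\]
Here $\theta\in(0,\frac12)$ is any exponent for which Proposition \ref{known}\textup{(iii)} holds at $\phi_\infty-M$, and $C$ depends on the solution.
\end{theorem}

\begin{proof}
The energy of $\Phi$ may be infinite at all times. We therefore apply the {\L}ojasiewicz--Simon argument of \cite{GW} to a nearby piecewise smooth curve.

\textit{Step 1. A chain of smooth solutions.} With $N(\cdot)$ as in Lemma \ref{asym}, define
\[
\Psi(t)=(\psi,\psi_t)(t)=S(t-j)P_{\le N(j)}\Phi(j),\qquad t\in[j,j+1),\quad j=0,1,2,\dots
\]
Each piece is a smooth solution with $\langle\psi(t)\rangle=m(t)$, and $\Psi$ is bounded in $\HH^3$. By \eqref{lip},
\begin{equation}\label{near}
\|\Phi(t)-\Psi(t)\|_{\HH^s}\ls e^{-\kappa_0t/2}.
\end{equation}
Interpolating with the $\HH^3$ bound, we see that the jump of $\Psi$ at $t=j$ is $O(e^{-bj})$ in $\HH^2$, for some $b\in(0,1/\beta)$.

\textit{Step 2. A Lyapunov inequality.} Put
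\[
h=\overline\psi,\qquad g=\overline{\mu(h+M)},\qquad\Xi=\|h_t\|_{-1}+\|g\|_{-2}.
\]
Between the jumps,
\[
\beta h_{tt}+h_t+Ag=Ar,\qquad r=\overline{\mu(h+M)-\mu(\psi)},\qquad\|r\|_{H^1}\ls e^{-t/\beta}.
\]
Hence
\begin{align*}
\frac d{dt}\Big(\frac\beta2\|h_t\|_{-1}^2+E_M(h)\Big)&=-\|h_t\|_{-1}^2+(r,h_t),\\
\beta\frac d{dt}(h_t,A^{-3}g)&=-\|g\|_{-2}^2-(h_t,A^{-3}g)+(r,A^{-2}g)+\beta(h_t,A^{-3}g_t).
\end{align*}
Multiplication by $H^2$ functions is bounded on $H^{\pm1}$, so $\|g_t\|_{-5}\ls\|h_t\|_{-1}$. For small $\nu>0$, the functional
\[
W=\frac\beta2\|h_t\|_{-1}^2+E_M(h)+\nu(h_t,A^{-3}g)
\]
thus satisfies $W'+c\,\Xi^2\ls e^{-2t/\beta}$. It is Lipschitz on bounded sets of $\HH^2$, so its jumps are $O(e^{-bj})$. Therefore
\[
W(t')+c\int_t^{t'}\Xi^2\,d\tau\le W(t)+Ce^{-bt}\qquad(t<t').
\]
As $W$ is bounded, it has a limit $W_\infty$, and
\begin{equation}\label{tail}
\mathcal I(t):=\int_t^\infty\Xi^2\,d\tau\ls|W(t)-W_\infty|+e^{-bt}.
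\end{equation}
Between the jumps, $\Psi_t$ is bounded in $\HH^0$. By interpolation, $\Xi$ is uniformly H\"older continuous on the intervals $[j,j+1)$, and so $\Xi(t)\to0$. It follows that the limit points of $h(t)$ in $H^2$ form a nonempty compact set of critical points of $E_M$, on which $E_M=W_\infty$.

\textit{Step 3. Convergence.} Cover this set by finitely many of the neighborhoods in Proposition \ref{known}(iii), and let $\theta$ be the smallest of the exponents. For large $t$ we obtain $|W-W_\infty|\ls\Xi^{1/(1-\theta)}$. Then \eqref{tail} gives
\[
\mathcal I'+c\,\mathcal I^{2(1-\theta)}\ls e^{-bt},
\]
and hence $\mathcal I(t)\ls(1+t)^{-1/(1-2\theta)}$ by comparison. The Cauchy--Schwarz inequality on the intervals $[2^lt,2^{l+1}t]$ yields
\[
\int_t^\infty\|h_t\|_{-1}\,d\tau\ls(1+t)^{-\frac\theta{1-2\theta}}.
\]
The jumps are exponentially small, so $h(t)$ converges in $H^{-1}$, at this rate, to a critical point $h_\infty$. The limit set is now a single point. We may thus repeat this step with any exponent $\theta$ that is admissible at $h_\infty$. Put $\phi_\infty=h_\infty+M$, which is smooth by elliptic regularity.

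\textit{Step 4. The rate in the phase space.} Between the jumps, $y=h-h_\infty$ solves
\[
\beta y_{tt}+y_t+ABy=A\big(\epsilon(\psi-\phi_\infty)-(\psi^3-\phi_\infty^3)\big).
\]
For every $\iota>0$, the $H^{-1}$ norm of the right-hand side is at most
\[
C\|\psi-\phi_\infty\|_{H^1}\le\iota\|y\|_{H^2}+C_\iota\|y\|_{-1}+Ce^{-t/\beta}.
\]
We apply Duhamel's formula, including the jumps, together with \eqref{decay}. For small $\iota$, Gronwall's lemma gives
\[
\|(y,y_t)(t)\|_{\HH^2}\ls(1+t)^{-\frac\theta{1-2\theta}}.
\]
The theorem follows from \eqref{near} and the explicit formula for $m(t)$.
\end{proof}

\end{document}
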